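# Symmetry and Spectrum Exchangeability in Polyadic Inductive Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In pure inductive logic, a symmetry is an automorphism of the algebra of sentences, and the Invariance Principle asks probabilities to respect every symmetry. For unary languages, Paris and Vencovská (2011) proved that only one degenerate probability function does so. We settle two questions for polyadic languages. First, we show that the Invariance Principle again has exactly one solution. Second, we show that Spectrum Exchangeability, the main principle of the polyadic theory, is a symmetry principle. It is equivalent to invariance under the automorphisms that respect indiscernibility of individuals. We also determine all probability functions invariant under the automorphisms that, for all large $n$, preserve the language of the first $n$ individuals. They are the mixtures of an explicit sequence of functions, and they ignore how often each kind of individual has occurred. Finally, adding equality to the language turns Language Invariance with Spectrum Exchangeability into a symmetry principle.

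**Keywords:** Pure inductive logic, invariance principle, spectrum exchangeability, exchangeable random partitions, zero-one law, language invariance.

**Mathematics Subject Classification:** 03B48, 60G09, 03C13.

## 1 Introduction

Imagine an agent who will meet individuals $a_1,a_2,\dots$ and learn how they are related. She knows the names of the relations but nothing about their meaning. Which probabilities should she assign to sentences about these individuals? Since Carnap (1950), the leading answer has been that she should respect symmetry. If a transformation leaves her problem unchanged, it should leave her probabilities unchanged.

For a small example, take one binary relation $R$ and two descriptions of the first two individuals.

| | $R(a_1,a_1)$ | $R(a_1,a_2)$ | $R(a_2,a_1)$ | $R(a_2,a_2)$ |
|---|---|---|---|---|
| First description | true | false | false | true |
| Second description | true | false | false | false |

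Each description tells $a_1$ and $a_2$ apart, so each divides the individuals into two classes of size one. *Spectrum Exchangeability* (Nix and Paris, 2007) says that only these class sizes matter, and therefore makes the descriptions equally likely. But the first description is unchanged when the individuals trade places and the second is not. No renaming of individuals, negation of $R$, or reversal of its arguments turns one into the other. It is not evident that symmetry has anything to say about them.

What, then, counts as a symmetry? Paris and Vencovská (2011, 2015) define a symmetry to be an automorphism of the algebra of sentences, acting on possible worlds. Their *Invariance Principle* requires invariance under all of them. If every relation is unary, its only solution is Carnap's $c_0$, which is certain that all individuals are alike. For languages with a relation of higher arity, two questions have, to our knowledge, remained open.

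1. Does any function other than the analogue of $c_0$ satisfy the Invariance Principle?
2. Is Spectrum Exchangeability equivalent to invariance under some group of automorphisms?

We answer the first question negatively and the second affirmatively, for every finite polyadic language. We also solve the invariance problem for a third natural group.

| Automorphisms | Invariant probability functions |
|---|---|
| Those respecting indiscernibility | All functions satisfying Spectrum Exchangeability (Theorem 1) |
| All | Only the analogue of $c_0$ (Theorem 2) |
| Those preserving the language of $a_1,\dots,a_n$ for all large $n$ | Mixtures of functions $v_1,v_2,\dots,v_\infty$ (Theorem 3) |

The method is to split a world into two parts: a partition recording which individuals are of the same kind, and a structure recording how the kinds are related. Symmetry forces the second part to be uniformly random. All that remains of the agent's beliefs is a random partition, in the sense of Kingman (1978). For the converse we must control arbitrary automorphisms, which can turn quantifier-free sentences into quantified ones. We do so by passing to worlds with finitely many kinds, where invariance is a matter of counting.

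The closest earlier work is Paris and Vencovská (2012). They identify a family of polyadic automorphisms and derive from it the Permutation Invariance Principle, which is strictly weaker than Spectrum Exchangeability. Ronel and Vencovská (2014) develop that principle and examine how invariance bears on Super Regularity. Landes (2009) motivates Spectrum Exchangeability informally by symmetry, while Howarth and Paris (2015) classify it as a principle of irrelevance.

Several of our ingredients have predecessors. The representation of spectrum exchangeable functions is due, in another form, to Landes, Paris, and Vencovská (2009). What is new here is its equivalence with invariance. Howarth and Paris (2015) show that the sentences certain under all such functions are those true in all finite structures. Our approximation step is a relative of that result and uses the extension axioms of Gaifman (1964) and Fagin (1976). The random partitions arising in Theorem 3 were classified by Gnedin and Pitman (2006).

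Section 2 sets up the framework. Section 3 treats Spectrum Exchangeability and Section 4 the Invariance Principle. Section 5 applies the results to changes of language, and Section 6 discusses their scope. The proofs are in Appendix A, and Appendix B supplies the facts about extension axioms.

## 2 Worlds, Kinds, and Automorphisms

The language $L$ has relation symbols $R_1,\dots,R_q$ of positive arities $r_1,\dots,r_q$, and constants $a_i$ for $i\in\mathbb N=\{1,2,\dots\}$. It has no function symbols and no equality. We assume that $L$ is *polyadic*, meaning that some $r_j\ge2$. Write $[n]=\{1,\dots,n\}$ and $[\infty]=\mathbb N$.

A *world* is a structure on $\mathbb N$ for the relation symbols, with $a_i$ naming $i$. Let $\mathcal T$ be the set of worlds and $[\theta]$ the set of worlds satisfying the sentence $\theta$. The sets $[\theta]$ form an algebra $\mathcal B$. Sentences with constants among $a_1,\dots,a_n$ give a subalgebra $\mathcal B_n$.

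A *probability function* is a Borel probability measure $w$ on $\mathcal T$, which carries the product topology. We write $w(\theta)=w([\theta])$. This is equivalent to the usual axiomatic definition on sentences (Gaifman, 1964; Paris and Vencovská, 2015, Chapter 7).

An *automorphism* is a bijection $\sigma:\mathcal T\to\mathcal T$ such that $U\in\mathcal B$ if and only if $\sigma U\in\mathcal B$. We call $w$ *invariant* under $\sigma$ if $w(\sigma U)=w(U)$ for all $U\in\mathcal B$. Since $\mathcal B$ generates the Borel sets, the equation then holds for all Borel $U$. Every permutation of the constants induces an automorphism. Invariance under these is called *Constant Exchangeability*.

Two elements of a structure are *indiscernible*, written $x\approx y$, if replacing $x$ by $y$ in one argument place of a relation never changes its truth value. A single universal formula of $L$ expresses this. For one binary relation it is
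$$\forall z\,\big((R(x,z)\leftrightarrow R(y,z))\wedge(R(z,x)\leftrightarrow R(z,y))\big).$$
We call the equivalence classes of $\approx$ *kinds*. A structure is *reduced* if its kinds are singletons. A partition is a *congruence* if the truth values of the relations depend only on the blocks of their arguments. Changing one argument at a time shows that the congruences are exactly the refinements of the partition into kinds.

Let $\pi$ be a partition of $[n]$, where $n\le\infty$, and let $\#\pi$ be its number of blocks. Number the blocks in order of their least elements. The *label sequence* $c_\pi$ assigns to each $i$ the number of its block. For a structure $Q$ on $[\#\pi]$, the *pullback* $\pi^*Q$ is defined by
$$\pi^*Q\models R(i_1,\dots,i_r)\iff Q\models R(c_\pi(i_1),\dots,c_\pi(i_r)).$$
Pullbacks along other surjections are defined in the same way. Because $L$ has no equality, induction on formulas extends this equivalence to all formulas.

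For a structure $A$ on $[n]$, let $\pi(A)$ be its partition into kinds and $Q(A)$ its quotient on $[\#\pi(A)]$. The map
$$A\longmapsto(\pi(A),Q(A))$$
is a bijection onto the pairs $(\pi,Q)$ with $Q$ a reduced structure on $[\#\pi]$. Its inverse is the pullback. We often identify a world with its pair.

Restrictions to $[n]$ are written $M|n$ and $\pi|n$. The partitions $\pi(M|n)$ and $\pi(M)|n$ can differ, because a later individual may tell two earlier ones apart.

For finite $k$, let $\mathcal S_k$ be the set of structures on $[k]$. These are the *state descriptions* for $k$ individuals. There are $2^{N_k}$ of them, where $N_k=\sum_j k^{r_j}$. The set $\mathcal R_k\subseteq\mathcal S_k$ of reduced structures is nonempty: let a relation of arity at least two hold exactly on constant tuples. Let $\nu_k$ be uniform on $\mathcal R_k$. Let $\nu_\infty$ be the law of the structure on $\mathbb N$ whose atomic facts are independent fair coin tosses. That structure is almost surely reduced (Lemma 5).

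## 3 Spectrum Exchangeability

The *spectrum* of $A\in\mathcal S_n$ is the multiset of block sizes of $\pi(A)$.

**Property 1 (Spectrum Exchangeability).** For all $n$ and all $A,B\in\mathcal S_n$ with the same spectrum,
$$w(M|n=A)=w(M|n=B).$$

Without equality, the sentence $a_i\approx a_j$ is the closest the agent can come to saying that $a_i$ and $a_j$ are the same. Say that an automorphism $\sigma$ *respects identity* if there is a permutation $g$ of $\mathbb N$ with
$$\sigma[a_i\approx a_j]=[a_{g(i)}\approx a_{g(j)}]\qquad\text{for all }i,j.$$
It *fixes identity* if this holds with $g$ the identity map, that is, if $\pi(\sigma M)=\pi(M)$ for every world $M$.

**Property 2 (Identity-Respecting Invariance).** The function $w$ is invariant under every automorphism that respects identity.

This property mentions neither state descriptions nor class sizes. Indeed, no state description implies $a_i\approx a_j$ for $i\ne j$.

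Call an automorphism *tame* if $\sigma\mathcal B_n=\mathcal B_n$ for all sufficiently large $n$. For a probability measure $P$ on partitions of $\mathbb N$, let $w_P$ be the law of the world obtained by drawing $\pi$ from $P$, then drawing $Q$ from $\nu_{\#\pi}$, and forming $\pi^*Q$. The following proposition assumes no exchangeability.

**Proposition 1.** *For a probability function $w$, the following are equivalent.*

*(a) It is invariant under every automorphism that fixes identity.*

*(b) It is invariant under every tame automorphism that fixes identity.*

*(c) It equals $w_P$, where $P$ is the law of $\pi(M)$ under $w$.*

*(d) For every $n$, the probability $w(M|n=A)$ depends on $A\in\mathcal S_n$ only through $\pi(A)$.*

Thus these symmetries leave the agent free to believe anything about the pattern of kinds, and they determine all her other beliefs. Adding the permutations of constants gives our first main result.

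**Theorem 1.** *A probability function satisfies Spectrum Exchangeability if and only if it satisfies Identity-Respecting Invariance.*

Both results are proved in Appendix A. The proof also explains the example in the Introduction. The relevant symmetries rewrite the facts about finitely many named kinds, provided that doing so merges no two kinds. This proviso is a quantified sentence, so these symmetries are not simply permutations of state descriptions.

## 4 The Invariance Principle

**Property 3 (Invariance Principle).** The function $w$ is invariant under every automorphism.

For finite $t$, define $v_t$ as follows. Draw $Q$ from $\nu_t$, assign each individual an independent uniform element of $[t]$, and pull $Q$ back along this assignment. Put $v_\infty=\nu_\infty$.

Let $P_t$ be the law of the partition induced by the uniform assignment, and let $P_\infty$ be the point mass at the partition into singletons. Since $\nu_t$ is invariant under permutations of $[t]$, we have $v_t=w_{P_t}$. In particular, $v_1$ is uniform on the $2^q$ worlds in which each relation is full or empty. It is the polyadic analogue of $c_0$.

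**Theorem 2.** *The only probability function satisfying the Invariance Principle is $v_1$.*

That $v_1$ satisfies the principle was observed by Paris and Vencovská (2015). The new assertion is uniqueness. Its proof inserts copies of the first individual and shifts all later names. One might suspect that such shifts are the only obstacle to a reasonable theory. Tameness excludes them, while still admitting finite permutations of constants and all the translations of Section 5.

**Property 4 (Tame Invariance).** The function $w$ is invariant under every tame automorphism.

**Theorem 3.** *A probability function $w$ satisfies Tame Invariance if and only if*
$$w=\sum_{t\in\mathbb N\cup\{\infty\}}\lambda_t v_t$$
*for nonnegative weights with sum one. Necessarily $\lambda_t=w(\#\pi(M)=t)$.*

The associated prediction rule follows by computing under each $P_t$.

**Corollary 1.** *Under Tame Invariance, a partition $\rho$ of $[n]$ with $k$ blocks has probability*
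$$w(\pi(M)|n=\rho)=V_{n,k}:=\sum_{k\le t<\infty}\lambda_t\frac{t(t-1)\cdots(t-k+1)}{t^n}+\lambda_\infty\mathbf 1_{\{k=n\}}.$$
*If $V_{n,k}>0$, then given this event, $a_{n+1}$ is of a new kind with probability $V_{n+1,k+1}/V_{n,k}$. It is of any specified old kind with probability $V_{n+1,k}/V_{n,k}$.*

Such an agent can learn how many kinds there are. But she considers a kind met once as likely to recur as a kind met a thousand times. Excluding shifts therefore does not rescue learning from frequencies.

## 5 Application to Changes of Language

Miller (1974) drew attention to judgments that change when one vocabulary is replaced by an interdefinable one. Call an automorphism $\sigma$ a *translation* if the relations of $\sigma M$ are defined in $M$ by constant-free formulas that do not depend on $M$, and the same is true of $\sigma^{-1}$. The automorphisms behind the Permutation Invariance Principle are translations by quantifier-free formulas (Paris and Vencovská, 2012, 2019). We allow quantifiers.

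**Proposition 2.** *Spectrum Exchangeability implies invariance under all translations. Invariance under all translations together with Constant Exchangeability does not imply Spectrum Exchangeability.*

The second statement explains why a derivation of Spectrum Exchangeability needs automorphisms that refer to particular individuals.

A different change of language adds new relations. A function satisfies *Language Invariance with Spectrum Exchangeability* if it belongs to a family of spectrum exchangeable functions, one for each finite language, that is consistent under restriction.

Let $u_P$ be defined like $w_P$, except that $Q$ is always drawn by independent fair coin tosses and need not be reduced. Landes, Paris, and Vencovská (2010) prove that the functions satisfying this principle are exactly the $u_P$ with $P$ a mixture of paintbox laws. By Kingman's (1978) theorem, these $P$ are exactly the exchangeable laws on partitions of $\mathbb N$.

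Now add an equality symbol to $L$, obtaining $L^=$. A world for $L^=$ is a pair $(\pi,Q)$ with $Q$ any structure on $[\#\pi]$. Sentences are evaluated in $Q$, with $a_i$ naming $c_\pi(i)$. Probability functions and automorphisms are defined as before. The definition of respecting identity now uses $a_i=a_j$.

**Theorem 4.** *A probability function on $L$ satisfies Language Invariance with Spectrum Exchangeability if and only if it extends to a function on $L^=$ that is invariant under all automorphisms respecting identity.*

Landes, Paris, and Vencovská (2009) characterized the functions that keep Spectrum Exchangeability when equality is added. Theorem 4 asks only for symmetry of the extension.

## 6 Discussion

The results locate the point at which symmetry conflicts with induction. Symmetries that respect identity allow every exchangeable random partition, including the frequency-sensitive rules of Pitman (1995). Symmetries that reassign finitely many individuals among existing kinds remove sensitivity to frequencies. Symmetries that insert individuals remove all variety.

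The theorems do not say which group a rational agent must adopt. They do show that an agent who treats sameness as part of logic, and accepts every symmetry that respects it, is committed to exactly Spectrum Exchangeability.

We have not classified the invariant functions of every group of automorphisms. In particular, Proposition 2 does not describe all functions invariant under translations. Our arguments also use the finiteness of the vocabulary, which makes $a_i\approx a_j$ a sentence.

## Appendix A: Proofs

We begin with three lemmas. For a partition $\rho$ of $[n]$, put
$$C_\rho=\{M:\pi(M)|n=\rho\}\in\mathcal B_n.$$

**Lemma 1.** *A set $U\subseteq\mathcal T$ belongs to $\mathcal B_m$ if and only if, for each partition $\tau$ of $[m]$, there is a constant-free formula $\varphi_\tau$, possibly with equality, such that*
$$U\cap C_\tau=\{M\in C_\tau:Q(M)\models\varphi_\tau(1,\dots,\#\tau)\}.$$

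*Proof.* For $M\in C_\tau$, we have $M\models\varphi(a_1,\dots,a_m)$ if and only if $Q(M)\models\varphi(c_\tau(1),\dots,c_\tau(m))$. This proves necessity.

Conversely, equality in the reduced structure $Q(M)$ coincides with $\approx$. In $\varphi_\tau$, replace equality by $\approx$, and replace the parameter $i$ by the constant naming the least element of block $i$ of $\tau$. The resulting sentence defines $U$ within $C_\tau$. Take the finite union over $\tau$. $\square$

Fix a partition $\rho$ of $[n]$ with $k$ blocks. For $B\in\mathcal S_k$, let $Q^B$ be $Q$ with its restriction to $[k]$ overwritten by $B$. Each of the following maps fixes all worlds not mentioned in its definition.

- **Relabeling.** Given a transposition $g$ of $[k]$, send $(\pi,Q)\in C_\rho$ to $(\pi,gQ)$.
- **Edit.** Given distinct $A,B\in\mathcal S_k$, send $(\pi,Q)\in C_\rho$ to $(\pi,Q^B)$ if $Q|k=A$ and $Q^B$ is reduced. Send it to $(\pi,Q^A)$ if $Q|k=B$ and $Q^A$ is reduced.
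- **Reassignment.** Given another partition $\rho'$ of $[n]$ with $k$ blocks, interchange $C_\rho$ and $C_{\rho'}$ by interchanging the initial segments $c_\rho$ and $c_{\rho'}$ of label sequences. Keep $Q$ and all later labels.

**Lemma 2.** *These maps are tame automorphisms. Relabelings and edits fix identity.*

*Proof.* Each map is an involution of $\mathcal T$. For edits, note that $(Q^B)^A=Q$ when $Q|k=A$. For reassignments, the result is again a label sequence because both initial segments have range $[k]$.

Let $m\ge n$. We use Lemma 1 to check that preimages of sets in $\mathcal B_m$ lie in $\mathcal B_m$.

A relabeling only permutes the parameters of $\varphi_\tau$ for $\tau$ extending $\rho$.

For an edit, the relations of $Q^A$ and $Q^B$ are definable in $Q$ from $1,\dots,k$ by fixed formulas with equality. Hence the statements that $Q^B$ is reduced and that $Q^B\models\varphi_\tau(1,\dots,\#\tau)$ are first-order statements about $(Q,1,\dots,\#\tau)$. The same holds for $Q^A$.

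A reassignment permutes the sets $C_\tau$ and preserves both $\#\tau$ and $Q$.

An involution that sends $\mathcal B_m$ into itself sends it onto itself. Since $\mathcal B=\bigcup_{m\ge n}\mathcal B_m$, the maps are tame automorphisms. The first two do not change $\pi$. $\square$

Call two worlds *$n$-equivalent* if they belong to the same sets of $\mathcal B_n$. Let $h_n(U)$ be the number, possibly infinite, of $n$-equivalence classes meeting $U$.

**Lemma 3.** *Let $s$ be finite. If $U\in\mathcal B$ contains a world with at least $s$ kinds, then there is $m$ such that $h_n(U)\ge s^{n-m}$ for all $n\ge m$.*

*Proof.* Let $(\pi,Q)$ be such a world. Choose $m$ with $U\in\mathcal B_m$ and $\#(\pi|m)\ge s$. Insert any word from $[s]^{n-m}$ into $c_\pi$ after position $m$, and keep $Q$. By Lemma 1 the resulting world lies in $U$. Different words give different partitions of $[n]$, so the resulting worlds are not $n$-equivalent. $\square$

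### Proof of Proposition 1

Clearly (a) implies (b).

**(b) implies (c).** Let $D$ be a Borel set of partitions, all with the same number $t\le\infty$ of blocks, such that $P(D)>0$. Let $\mu$ be the law of $Q(M)$ given $\pi(M)\in D$. It suffices to show that $\mu=\nu_t$.

Fix a finite $k\le t$. Divide $D$ into countably many pieces according to $\rho=\pi|n$, where $n$ is the least integer with $\#(\pi|n)=k$. A relabeling or edit on $C_\rho$ preserves the event that $\pi$ lies in the corresponding piece. Apply invariance on each piece and sum. This shows that $\mu$ is invariant under transpositions of $[k]$, and that for $A,B\in\mathcal S_k$,
$$\mu(Q|k=A,\ Q^B\text{ reduced})=\mu(Q|k=B,\ Q^A\text{ reduced}).\tag{1}$$

If $t$ is finite, take $k=t$ and $A,B\in\mathcal R_t$. Then (1) says that $\mu$ is uniform on $\mathcal R_t$.

Suppose $t=\infty$. As $k$ was arbitrary, $\mu$ is invariant under all transpositions of $\mathbb N$. We claim that for $B\in\mathcal R_k$, the structure $Q^B$ is $\mu$-almost surely reduced. There are three types of pairs to check.

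- Distinct elements of $[k]$ are already told apart within $B$.
- Distinct $j,j'>k$ are told apart in $Q$. The two tuples witnessing this contain $j$ and $j'$ respectively, so overwriting changes neither truth value.
- For $i\le k<j$, let $E_{ij}$ be the event that $i\approx j$ in $Q^B$. For fixed $i$, these events are pairwise disjoint, by transitivity and the previous case. They have equal probability, because transposing $j,j'>k$ commutes with overwriting. There are infinitely many of them, so each is null.

This proves the claim. Equation (1) now gives
$$\mu(Q|k=A)\le\mu(Q|k=B)\qquad(A\in\mathcal S_k,\ B\in\mathcal R_k).$$
Thus every reduced $B$ has probability at least $2^{-N_k}$. The total variation distance between the law of $Q|k$ and the uniform law on $\mathcal S_k$ is therefore
$$\sum_{A\in\mathcal S_k}\big(2^{-N_k}-\mu(Q|k=A)\big)^+\le1-\frac{|\mathcal R_k|}{|\mathcal S_k|}.$$
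By Lemma 5 this tends to zero. Restriction does not increase total variation distance, so $Q|m$ is exactly uniform for each fixed $m$. Hence $\mu=\nu_\infty$.

**(c) implies (d).** It suffices to treat a deterministic partition $\pi$ with $t$ blocks. Put $\rho=\pi|n$ and $k=\#\rho$, so that $M|n=\rho^*(Q|k)$.

The event $M|n=A$ is impossible unless $\rho$ refines $\pi(A)$. In that case $A=\rho^*A'$ for a unique $A'\in\mathcal S_k$, and $\pi(A')$ is determined by $\rho$ and $\pi(A)$. So we need only show that $\nu_t(Q|k=A')$ depends on $A'$ only through $\pi(A')$.

For $t=\infty$ this probability is $2^{-N_k}$. For finite $t$ and a partition $\tau$ of $[t]$, let $f(\tau)$ count the extensions of $A'$ in $\mathcal S_t$ that have $\tau$ as a congruence. Choosing the quotient by $\tau$ gives
$$f(\tau)=\begin{cases}2^{N_{\#\tau}-N_{\#(\tau|k)}}&\text{if }\tau|k\text{ refines }\pi(A'),\\0&\text{otherwise.}\end{cases}$$
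Let $e(\tau)$ count the extensions whose partition into kinds is exactly $\tau$. Then $f(\tau)$ is the sum of $e(\tau')$ over all $\tau'$ equal to or coarser than $\tau$. This triangular system determines $e$ from $f$, and hence from $\pi(A')$. The value of $e$ at the partition into singletons is $|\mathcal R_t|\,\nu_t(Q|k=A')$, as required.

**(d) implies (a).** We first prove that, for every sentence $\theta$,
$$w(M\text{ and }M|n\text{ disagree on }\theta)\longrightarrow0.\tag{2}$$
Let the constants of $\theta$ be among $a_1,\dots,a_m$, with $m\ge1$, and let $d$ be $m$ plus its quantifier rank. We use the notion of $d$-richness from Appendix B.

Elements told apart in $M|n$ remain so in every larger restriction and in $M$. Elements told apart in $M$ are told apart in some $M|n$. Consequently $\#\pi(M|n)$ increases to $\#\pi(M)$, and
$$\pi(M|n)|m=\pi(M)|m\quad\text{for all large }n.\tag{3}$$

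If $M$ has finitely many kinds, then $[n]$ eventually meets all of them. From then on $M$ and $M|n$ are both pullbacks of $Q(M)$ along surjections that agree on $[n]$. They therefore agree on $\theta$ once $n\ge m$.

Let $I$ be the event that $M$ has infinitely many kinds. By (d), given $\pi(M|n)=\rho$, the quotient $Q(M|n)$ has law $\nu_{\#\rho}$. For every $K$, therefore,
$$w(I,\ M|n\text{ not }d\text{-rich})\le w(I,\ \#\pi(M|n)<K)+\sup_{K\le k<\infty}\nu_k(\text{not }d\text{-rich}).$$
Let $n\to\infty$ and then $K\to\infty$. By Lemma 5, the left side tends to zero.

Fatou's lemma shows that, almost surely on $I$, infinitely many $M|n$ are $d$-rich. Then $M$ itself is $d$-rich. Indeed, finitely many pairwise discernible elements of $M$ are pairwise discernible in all large restrictions, and a witness for richness in a restriction is a witness in $M$. Lemma 4 and (3) now give (2).

Let $M^{(n)}$ be the pullback of $M|n$ along $i\mapsto\min(i,n)$, and let $w_n$ be its law. For $n\ge m$, the structures $M^{(n)}$ and $M|n$ agree on $\theta$. Hence (2) gives $w_n(U)\to w(U)$ for every $U\in\mathcal B$.

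The measure $w_n$ is carried by the finite sets $F_\pi=\{M:\pi(M)=\pi\}$ for which $\pi$ puts all $i\ge n$ in one block. Pullback is a bijection from $\{A\in\mathcal S_n:\pi(A)=\pi|n\}$ onto such an $F_\pi$. By (d), $w_n$ gives equal mass to all points of $F_\pi$.

An automorphism $\sigma$ that fixes identity permutes each $F_\pi$. Thus $w_n(\sigma U)=w_n(U)$. Since $U$ and $\sigma U$ both belong to $\mathcal B$, letting $n\to\infty$ proves (a). $\square$

### Proof of Theorem 1

An automorphism respects identity exactly when it is the composition of a permutation of constants with an automorphism that fixes identity. By Proposition 1, Property 2 is therefore equivalent to Constant Exchangeability together with (d).

Spectrum Exchangeability plainly implies (d). It also implies invariance under finite permutations, since these preserve spectra. Any permutation agrees with a finite one on the constants of a given sentence, so Constant Exchangeability follows.

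Conversely, if $A,B\in\mathcal S_n$ have the same spectrum, some permutation $g$ of $[n]$ satisfies $\pi(gA)=\pi(B)$. Constant Exchangeability and (d) give $A$, $gA$, and $B$ the same probability. $\square$

### Proof of Theorem 2

For $n\ge1$, let $U_n\in\mathcal B$ be the set of worlds in which $a_1,\dots,a_n$ are of one kind and $a_{n+1}$ is of another. These sets partition the set of worlds with at least two kinds.

For $n\ge2$, define a bijection $\delta_n:U_1\to U_n$ by prefixing $n-1$ copies of $1$ to the label sequence and keeping $Q$. For $M\in U_1$, the world $\delta_nM$ satisfies a sentence exactly when $M$ satisfies the result of substituting $a_{\max(1,i-n+1)}$ for each $a_i$. Likewise, $M$ satisfies a sentence exactly when $\delta_nM$ satisfies the result of substituting $a_{i+n-1}$ for each $a_i$.

Hence the map equal to $\delta_n$ on $U_1$, to $\delta_n^{-1}$ on $U_n$, and to the identity elsewhere is an automorphism. The Invariance Principle gives all the disjoint sets $U_n$ the same probability, which must be zero. So $w$ is carried by the worlds with one kind. Edits with $n=k=1$ interchange any two of these, so $w=v_1$.

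Conversely, if $M$ has one kind, then $\{M\}\in\mathcal B$, since a sentence can specify which relations are full and which are empty. If $M$ has at least two kinds, then $\{M\}\notin\mathcal B$ by Lemma 3. Every automorphism therefore permutes the worlds with one kind, and so preserves $v_1$. $\square$

### Proof of Theorem 3

**Necessity.** Assume Tame Invariance. By Proposition 1, $w=w_P$. Put $K_n=\#(\pi|n)$ and $\lambda_t=P(\#\pi=t)$. Invariance under reassignments shows that, given $K_n=k$, the partition $\pi|n$ is uniform among partitions of $[n]$ with $k$ blocks.

Fix a finite $t$. The same conditional uniformity holds under $P_t$. For an event $E$ determined by $\pi|m$ and $n\ge\max(m,t)$, we obtain
$$P(E,\ K_n=t)=P(K_n=t)\,P_t(E\mid K_n=t).$$
Let $n\to\infty$. Since $P_t(K_n=t)\to1$, this gives $P(E,\ \#\pi=t)=\lambda_tP_t(E)$.

Next fix distinct $i,j\le n$. The $k$-block partitions of $[n]$ joining $i$ and $j$ correspond bijectively to the $k$-block partitions of $[n]\setminus\{j\}$. Each of the latter has $k$ extensions to a $k$-block partition of $[n]$. Hence
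$$P(i,j\text{ share a block},\ K_n\ge k)\le1/k.$$
Let $n\to\infty$ and then $k\to\infty$. On $\{\#\pi=\infty\}$, all blocks are almost surely singletons. Thus $P=\sum_t\lambda_tP_t$ and $w=\sum_t\lambda_tv_t$.

**Sufficiency.** Let $\sigma$ be tame. For all large $n$ it permutes the $n$-equivalence classes, so
$$h_n(\sigma U)=h_n(U)\qquad(U\in\mathcal B).\tag{4}$$

For finite $t$, let $\mathcal T_t$ and $\mathcal T_{\le t}$ be the sets of worlds with exactly $t$ and at most $t$ kinds. Both are defined by constant-free sentences. The $n$-equivalence class of a world is determined by $Q$ and the first $n$ labels, so
$$h_n(\mathcal T_{\le t})\le\sum_{s\le t}|\mathcal R_s|s^n=O(t^n).$$
By (4) and Lemma 3 with $s=t+1$, we have $\sigma\mathcal T_{\le t}\subseteq\mathcal T_{\le t}$. The same holds for $\sigma^{-1}$. Hence $\sigma\mathcal T_t=\mathcal T_t$ for every finite $t$.

Let $U\in\mathcal B_n$ be contained in $\mathcal T_t$. A pair $(Q,c)\in\mathcal R_t\times[t]^n$ determines an $n$-equivalence class, namely that of the pullback of $Q$ along any surjection $\mathbb N\to[t]$ extending $c$. Every class in $\mathcal T_t$ arises in this way. The number of pairs whose class lies in $U$ is $|\mathcal R_t|\,t^n\,v_t(U)$.

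A finite structure with a distinguished tuple is characterized up to isomorphism by a formula with equality, and equality in $Q$ is $\approx$. So two pairs determine the same class exactly when a permutation of $[t]$ carries one to the other. If $c$ is onto, the orbit of the pair has size $t!$. There are at most $|\mathcal R_t|\,t(t-1)^n$ other pairs. Consequently
$$\big|\,t!\,h_n(U)-|\mathcal R_t|\,t^nv_t(U)\big|\le t!\,|\mathcal R_t|\,t(t-1)^n,$$
and so
$$v_t(U)=\frac{t!}{|\mathcal R_t|}\lim_{n\to\infty}\frac{h_n(U)}{t^n}.$$
By (4), $v_t(\sigma U)=v_t(U)$. Since $\mathcal T_t$ carries $v_t$ and is preserved by $\sigma$, this extends to all $U\in\mathcal B$.

It remains to treat $v_\infty$. Let $\theta$ have constants among $a_1,\dots,a_m$, and let $d$ be $m$ plus its quantifier rank. By Lemma 4, on $d$-rich worlds in which $1,\dots,m$ are pairwise discernible, the truth of $\theta$ is a function of $M|m$.

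By Lemma 5, these worlds have probability one under $v_\infty$ and probability tending to one under $v_t$. The same lemma shows that the law of $M|m$ under $v_t$ tends to the uniform law. Here we also use that the first $m$ assigned elements of $[t]$ are distinct with probability tending to one. Hence $v_t(\theta)\to v_\infty(\theta)$ for every $\theta$. So $v_\infty$ is invariant, and so is every mixture. $\square$

### Proof of Proposition 2

Let $\sigma$ be a translation. The partition $\pi(M)$ is a congruence for every relation definable in $M$, so it refines $\pi(\sigma M)$. Applying this to $\sigma^{-1}$ gives equality. Thus $\sigma$ fixes identity, and the first statement follows from Theorem 1.

The structures $Q(M)$ and $Q(\sigma M)$ are definable in each other without parameters, so they have the same automorphisms. Let $H$ be the set of worlds with two kinds for which interchanging $1$ and $2$ is an automorphism of $Q(M)$. Translations and permutations of constants preserve both $H$ and $v_2$.

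Take a relation of arity at least two and leave all others empty. Letting it hold exactly on the two constant tuples gives a symmetric member of $\mathcal R_2$. Letting it hold only on $(1,\dots,1)$ gives an asymmetric one. So $0<v_2(H)<1$.

The function $v_2(\,\cdot\mid H)$ has the required invariances, but its quotient is not uniform on $\mathcal R_2$. By Proposition 1 it violates Spectrum Exchangeability. $\square$

### Proof of Theorem 4

By the representation quoted in Section 5, it suffices to prove the following. A function on $L^=$ is invariant under all automorphisms respecting identity if and only if $\pi$ is exchangeable and, given $\pi$, the atomic facts of $Q$ are independent fair coin tosses.

Assume invariance. Permutations of constants make $\pi$ exchangeable. Edits can now be defined without the requirement of reducedness, and the proof of Lemma 2 shows that they are automorphisms fixing identity. The derivation of (1) gives $\mu(Q|k=A)=\mu(Q|k=B)$ for all $A,B\in\mathcal S_k$. So $Q$ has the stated conditional law.

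Conversely, assume that law. It is invariant under permutations of constants, because renumbering the blocks in a way determined by $\pi$ preserves the law of the coin tosses.

Let $K_n=\#(\pi|n)$. Form $M^{(n)}$ by keeping $\pi|n$ and $Q|K_n$ and putting every $i>n$ in the block of $n$. If $\#\pi$ is finite, then $Q|K_n=Q$ eventually. If it is infinite, then $K_n\to\infty$, and the equality versions of Lemmas 4 and 5 apply conditionally on $\pi$. In both cases, $M^{(n)}$ and $M$ agree on any given sentence with probability tending to one.

The law of $M^{(n)}$ is finitely supported and gives equal mass to worlds with the same partition. It is therefore invariant under every automorphism fixing identity, and so is its limit on sentences. Every automorphism respecting identity is such an automorphism composed with a permutation of constants. $\square$

## Appendix B: Extension Axioms

The two lemmas below are the standard ingredients of Fagin's (1976) proof of the zero-one law. We state them with indiscernibility in place of equality.

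A structure $A$ is *$d$-rich* if the following holds for every $0\le m<d$. Whenever $b_1,\dots,b_m$ are pairwise discernible and $B\in\mathcal S_{m+1}$ extends the structure they induce on $[m]$, there is an element $b_{m+1}$, discernible from each of them, such that $b_1,\dots,b_{m+1}$ induce $B$. A structure is $d$-rich exactly when its reduced quotient is.

**Lemma 4.** *Let $A,A'$ be $d$-rich. Suppose that $m$-tuples $\bar b$ in $A$ and $\bar b'$ in $A'$ satisfy the same atomic formulas and the same formulas $x_i\approx x_j$. Then they satisfy the same constant-free formulas of quantifier rank at most $d-m$.*

*Proof.* By induction on quantifier rank and symmetry, it suffices to show that, for $m<d$, any $c\in A$ can be matched by some $c'\in A'$ so that the hypothesis persists. If $c\approx b_i$, take $c'=b_i'$. Otherwise choose one entry of $\bar b$ from each kind represented in it, and apply richness of $A'$ to the corresponding entries of $\bar b'$. Since $\approx$ is a congruence, the resulting $c'$ matches $c$ over the whole tuple. $\square$

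**Lemma 5.** *As $k\to\infty$, we have $|\mathcal R_k|/|\mathcal S_k|\to1$ and $\nu_k(d\text{-rich})\to1$ for each $d$. Under $\nu_\infty$, the structure is almost surely reduced and $d$-rich for every $d$.*

*Proof.* Draw a structure uniformly from $\mathcal S_k$, and let $R$ have arity at least two. For distinct $i,j$, compare $R(i,l,\dots,l)$ with $R(j,l,\dots,l)$ for $l\notin\{i,j\}$. These comparisons are independent, so $i\approx j$ has probability at most $2^{2-k}$. A union bound over pairs proves the first limit.

Fix $m<d$, distinct $b_1,\dots,b_m$, and $B\in\mathcal S_{m+1}$. For each remaining element $c$, consider the event that the facts on $\{b_1,\dots,b_m,c\}$ involving $c$ are as $B$ prescribes. These events are independent, and each has probability at least $2^{-N_d}$. For $k\ge d$, the probability that some requirement has no witness is at most
$$d\,k^d\,2^{N_d}\big(1-2^{-N_d}\big)^{k-d},$$
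which tends to zero. In a reduced structure distinct elements are discernible, so the second limit follows from the first.

On $\mathbb N$, the same estimates show that each of the countably many possible failures is null. $\square$

Both proofs also apply in $L^=$, with "discernible" read as "distinct" and $\nu_k$ replaced by the uniform law on $\mathcal S_k$.
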